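\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Wr}{W^{1,1}_{\rm rad}(\R^d)}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Continuity by truncation]{A truncation argument for the continuity \\ of the maximal operator on radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wM$ be the uncentered Hardy--Littlewood maximal operator. We give a short proof of the theorem of Carneiro, Gonz\'alez-Riquelme and Madrid that $f \mapsto \nabla \wM f$ is continuous from $\Wr$ to $L^1(\R^d)$ when $d \geq 2$. It rests on one observation: the classical variation estimate for $\wM f$ remains true on each sublevel set of $|x|^{d-1}(\wM f - |f|)$. The argument uses only basic real analysis. Even Luiro's gradient bound for radial functions, an input of the original proof, comes out as a by-product.
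\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The uncentered Hardy--Littlewood maximal function of $f \in L^1_{\rm loc}(\R^d)$ is
\[
\wM f(x) = \sup_{B \ni x} \frac{1}{|B|}\int_B |f(y)|\,\d y,
\]
where $B$ runs over the open balls containing $x$. For $1<p<\infty$, this operator and its centered version are bounded on $W^{1,p}(\R^d)$ by the work of Kinnunen \cite{Ki}, and continuous by the work of Luiro \cite{Lu1}. The second fact is not a formal consequence of the first, because $f \mapsto |\nabla \wM f|$ is not sublinear.

At $p=1$, Haj\l asz and Onninen \cite{HO} asked whether the $L^1$-norm of the gradient of the maximal function is controlled by that of $\nabla f$. For $\wM$ on the real line this is a result of Tanaka \cite{Ta}, sharpened by Aldaz and P\'erez L\'azaro \cite{AP}. For $d \geq 2$, Luiro \cite{Lu2} proved that $\wM f$ is weakly differentiable and
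\begin{equation}\label{Luiro}
\|\nabla \wM f\|_{L^1(\R^d)} \leq C_d\, \|\nabla f\|_{L^1(\R^d)}
\end{equation}
for $f$ in $\Wr$, the space of radial functions in $W^{1,1}(\R^d)$.

The first endpoint continuity theorem, for $\wM$ on the line, is due to Carneiro, Madrid and Pierce \cite{CMP}. Later one-dimensional results cover functions of bounded variation \cite{GRK}, operators of convolution type \cite{GR1} and the centered operator \cite{GR2}. The fractional case was settled in all dimensions in \cite{BGMW}. A recent preprint of Long \cite{Lo}, building on \cite{OA}, treats endpoint boundedness and continuity of the centered operator for all $d\geq 2$.

\subsection{The theorem and the truncation strategy}
This note gives a new proof of the main result of Carneiro, Gonz\'alez-Riquelme and Madrid \cite[Theorem 1]{CGM}.

\begin{theorem}\label{Thm1}
Let $d \geq 2$. If $f_j \to f$ in $\Wr$, then $\nabla \wM f_j \to \nabla \wM f$ in $L^1(\R^d)$.
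\end{theorem}

The proof in \cite{CGM}, the only one we know of, has three main stages. A neighborhood of the origin is first removed with the help of \eqref{Luiro}. Next, a sunrise construction writes $\wM$ as the maximum of two lateral operators, whose convergence properties are checked through a long case analysis. The conclusion is then reached by means of the Brezis--Lieb lemma and a dichotomy.

We replace all three stages by one inequality. For $f \geq 0$, consider the weighted gap
\[
w(x) = |x|^{d-1}\big(\wM f(x) - f(x)\big).
\]
We show that, for every $\delta>0$,
\begin{equation}\label{key_intro}
\int_{\{w<\delta\}} |\nabla \wM f|\,\d x \leq \int_{\{w<\delta\}} \bigg(|\nabla f| + (d-1)\,\frac{\wM f - f}{|x|}\bigg)\,\d x.
\end{equation}
The set $\{w<\delta\}$ surrounds all the places where convergence is delicate: the origin, infinity, and the set where $\wM f = f$. The right-hand side of \eqref{key_intro} tends to zero with $\delta$, and it involves no derivative of $\wM f$, so it stays small when $f$ is perturbed. On the remaining compact set $\{w \geq \delta\}$ the relevant balls have radii bounded below, and bounded convergence applies.

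Section \ref{Sec_prelim} collects the preliminaries. These are known in substance, and we prove them so that the argument can be read on its own. Section \ref{Sec_trunc} establishes \eqref{key_intro}, and with it \eqref{Luiro}. Theorem \ref{Thm1} is deduced in Section \ref{Sec_proof}.

Inequality \eqref{key_intro} has close predecessors. For $\delta = \infty$ it is the argument of \cite{Ta, AP}, in the weighted form used by Carneiro and Gonz\'alez-Riquelme \cite{CGR} for convolution operators (see also \cite[\S 7.3]{CGM}). In those papers the lower order term is estimated through \eqref{Luiro}, while we estimate it directly. A version on half-lines, with the gap as a boundary term, appears in \cite[\S 2]{GR1}. The separation of large and small radii also drives the proof in \cite{BGMW}. What appears to be new is the localization to sublevel sets of $w$, and the fact that this is enough for continuity.

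\subsection{Notation}
Functions are real-valued and $d \geq 2$. We write $B_t$ for the open ball of radius $t$ about the origin, $e = (1,0,\ldots,0)$, and $\d\mu = r^{d-1}\d r$ on $(0,\infty)$. A radial function $g(x)$ and its profile $g(r)$, $r = |x|$, share the same name. As is standard, the profile of $g \in \Wr$ can be taken locally absolutely continuous in $(0,\infty)$, and we always do so. Then $\nabla g(x) = g'(|x|)\,x/|x|$, and $\|\nabla g\|_{L^1(\R^d)}$ is a dimensional constant times $\|g'\|_{L^1(\mu)}$.

\section{Preliminaries: size, shape and convergence}\label{Sec_prelim}

\subsection{Basic estimates}
We begin by dominating a radial function by a superposition of characteristic functions of balls.

\begin{lemma}[Size of the maximal function]\label{Lem_size}
Let $g \in \Wr$. Then $r^{d-1}\wM g(r) \to 0$ as $r \to 0^+$ and as $r \to \infty$, and
\[
\sup_{r>0}\, r^{d-1}\wM g(r) \leq 4^d\,\|g'\|_{L^1(\mu)}, \qquad \int_0^\infty \frac{\wM g(r)}{r}\,\d\mu(r) \leq 2\cdot 4^d\,\|g'\|_{L^1(\mu)}.
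\]
\end{lemma}

\begin{proof}
The profile $g$ and its derivative are integrable on $(1,\infty)$, so $g$ vanishes at infinity and
\[
|g(y)| \leq \int_0^\infty |g'(t)|\,\chi_{B_t}(y)\,\d t \qquad (y \neq 0).
\]
The average of $\chi_{B_t}$ over a ball containing $re$ is at most $\min\{1,(4t/r)^d\}$. Indeed, this is trivial if $r \leq 2t$, and otherwise the ball needs radius at least $r/4$ to meet $B_t$. By Tonelli's theorem, and since $d \geq 2$,
\[
r^{d-1}\wM g(r) \leq 4^d \int_0^\infty \min\Big\{\frac rt,\frac tr\Big\}\,|g'(t)|\,\d\mu(t).
\]
For fixed $t$, the kernel $\min\{r/t,t/r\}$ is at most $1$, tends to $0$ as $r\to 0^+$ and as $r \to \infty$, and has integral $2$ with respect to $\d r/r$. The claims follow by dominated convergence and Tonelli's theorem.
\end{proof}

\subsection{Optimal balls}
Let $P$ be the compact space $[0,\infty]\times\overline{B_1}$. For $p = (s,v) \in P$ with $0<s<\infty$, $r>0$ and $h \in L^1(\R^d)$, let $A_p h(r)$ be the average of $h$ over the closed ball of center $re+sv$ and radius $s$. These are exactly the closed balls containing $re$.

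Let $f \in \Wr$ be non-negative. Put $A_pf(r) = f(r)$ if $s=0$, and $A_pf(r) = 0$ if $s = \infty$. Since $f$ is integrable, and continuous away from the origin, the map $(p,r) \mapsto A_pf(r)$ is continuous on $P \times (0,\infty)$. Hence
\[
\wM f(r) = \max_{p \in P} A_pf(r)
\]
is continuous in $r$, and $\wM f \geq f$. We call $p$ \emph{optimal} for $f$ at $r$ if it attains this maximum. For any other non-negative $g \in \Wr$ we have
\begin{equation}\label{sublinear}
|g-f|,\ \ |A_pg - A_pf|,\ \ |\wM g - \wM f| \ \leq\ \wM(g-f) \qquad \text{in } (0,\infty).
\end{equation}
As in \cite{CGM}, the \emph{connecting} and \emph{disconnecting} sets of $f$ are
\[
C(f) = \{r>0 : \wM f(r) = f(r)\} \quad \text{and} \quad D(f) = \{r>0 : \wM f(r) > f(r)\}.
\]
The set $D(f)$ is open, and at its points every optimal $p$ has $0<s<\infty$.

\subsection{The shape of the maximal function}
Part (i) below is noted in \cite[\S 2.3]{CGM}. Part (ii) is the familiar absence of local maxima; see \cite{AP, Ta} and, for radial functions, \cite{Lu2}.

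\begin{lemma}[Flatness and monotonicity]\label{Lem_shape}
Let $f \in \Wr$ be non-negative and let $u = \wM f$.
\begin{enumerate}
\item[(i)] We have $f' = 0$ a.e. in $C(f)$.
\item[(ii)] For each component $(a,b)$ of $D(f)$, where $0 \leq a<b\leq\infty$, there is $c \in [a,b]$ such that $u$ is non-increasing in $(a,c)$ and non-decreasing in $(c,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). If $f$ is differentiable at $r \in C(f)$, then $f(r) \geq A_{(s,\pm e)}f(r) = f(r) \pm s f'(r) + o(s)$ as $s \to 0^+$. Hence $f'(r) = 0$.

\smallskip

Part (ii). We claim that the maximum $m$ of $u$ on any $[\alpha,\beta] \subset (a,b)$ is attained at an endpoint. Suppose not, take $r \in (\alpha,\beta)$ with $u(r) = m$, and let $B \ni re$ be a closed ball on which $f$ has average $m$. Then $u \geq m$ on $B\setminus\{0\}$, so $B$ misses the spheres $|x| = \alpha$ and $|x| = \beta$. Being connected, it lies between them. Thus $f < u \leq m$ on $B$, which contradicts the choice of $B$.

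Now suppose that $a<r_1<r_2<b$ and $u(r_1)<u(r_2)$. For $r_2 \leq r_3 \leq r_4<b$, the claim on $[r_1,r_3]$ gives $u(r_3) > u(r_1)$, and then the claim on $[r_1,r_4]$ gives $u(r_4) \geq u(r_3)$. So $u$ is non-decreasing in $[r_2,b)$. Take $c$ to be the infimum of all such $r_2$, or $c=b$ if there are none.
\end{proof}

\subsection{Convergence inside the disconnecting set}
The next lemma uses Luiro's method of differentiating an optimal average \cite{Lu1, Lu2}; compare \cite[\S 2.4]{CGM}.

\begin{lemma}[Convergence on compact sets]\label{Lem_compact}
Let $f \in \Wr$ be non-negative and let $K \subset D(f)$ be compact.
\begin{enumerate}
\item[(i)] The function $u = \wM f$ is Lipschitz on $K$. Hence it is locally Lipschitz in $D(f)$.
\item[(ii)] If $0 \leq f_j \to f$ in $\Wr$ and $u_j = \wM f_j$, then $K \subset D(f_j)$ for large $j$, and $\int_K |u_j' - u'|\,\d\mu \to 0$.
\end{enumerate}
\end{lemma}

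\begin{proof}
By continuity and compactness there are $\varepsilon, s_0>0$ such that
\begin{equation}\label{small_radii}
A_{(s,v)}f(r) \leq u(r) - 3\varepsilon \qquad \text{for all } r \in K,\ 0 \leq s \leq s_0,\ |v| \leq 1.
\end{equation}
Note also that if $g \in W^{1,1}(\R^d)$ and $p = (s,v)$ with $s_0<s<\infty$, then $A_pg$ is of class $C^1$, with
\begin{equation}\label{derivative}
(A_pg)' = A_p(\partial_1 g) \quad \text{and} \quad |(A_pg)'| \leq \|\nabla g\|_{L^1(\R^d)}/|B_{s_0}|.
\end{equation}

Part (i). Let $r,t \in K$ and let $p$ be optimal for $f$ at $r$. By \eqref{small_radii} its radius exceeds $s_0$, so
\[
u(r) - u(t) \leq A_pf(r) - A_pf(t) \leq |r-t|\,\|\nabla f\|_{L^1(\R^d)}/|B_{s_0}|.
\]

Part (ii). By Lemma \ref{Lem_size}, $\wM(f_j-f) \to 0$ uniformly on $K$. Discarding finitely many terms, we obtain from \eqref{sublinear} and \eqref{small_radii} that $A_{(s,v)}f_j \leq u_j - \varepsilon$ on $K$ whenever $s \leq s_0$. Thus $K \subset D(f_j)$, and the optimal radii for $f_j$ at points of $K$ exceed $s_0$.

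By (i), the functions $u$ and $u_j$ are all differentiable at almost every $r \in K$. Fix such an $r$ and let $p_j$ be optimal for $f_j$ at $r$. The non-negative function $u_j - A_{p_j}f_j$ vanishes at $r$, so
\[
u_j'(r) = A_{p_j}(\partial_1 f_j)(r).
\]
By \eqref{derivative}, this is bounded uniformly in $j$ and $r$. In the same way, $u'(r) = A_p(\partial_1 f)(r)$ for every $p$ that is optimal for $f$ at $r$. If $p_j \to p$ along a subsequence, then \eqref{sublinear} gives
\[
A_pf(r) = \lim A_{p_j}f_j(r) = \lim u_j(r) = u(r).
\]
So $p$ is optimal for $f$ at $r$, and its radius is positive and finite. Since $\partial_1 f_j \to \partial_1 f$ in $L^1(\R^d)$, we get $u_j'(r) \to A_p(\partial_1f)(r) = u'(r)$ along this subsequence. As $P$ is compact, the full sequence $u_j'(r)$ converges to $u'(r)$. We conclude by bounded convergence.
\end{proof}

\section{The truncation estimate}\label{Sec_trunc}

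To a non-negative $f \in \Wr$, with $u = \wM f$, we attach the non-negative functions
\begin{equation}\label{wG}
w(r) = r^{d-1}\big(u(r) - f(r)\big) \quad \text{and} \quad G(r) = |f'(r)| + (d-1)\,\frac{u(r)-f(r)}{r}.
\end{equation}
The function $w$ is continuous and $D(f) = \{w>0\}$. By Lemma \ref{Lem_size}, $G \in L^1(\mu)$ and $w$ tends to $0$ at $0$ and at $\infty$. In particular, $w$ tends to $0$ at both ends of every component of $D(f)$.

\begin{proposition}[Variation on sublevel sets]\label{Prop_key}
The function $u$ is locally absolutely continuous in $(0,\infty)$, and for every $0<\delta\leq\infty$ we have
\begin{equation}\label{key}
\int_{\{w<\delta\}} |u'|\,\d\mu \leq \int_{\{w<\delta\}} G\,\d\mu.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Lem_compact} (i), $w$ and its truncation $w_\delta = \min\{w,\delta\}$ are locally absolutely continuous in $D(f)$. Almost everywhere in this set we have $w_\delta' = w'\chi_{\{w<\delta\}}$ and, by the product rule,
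\begin{equation}\label{product}
|w' - r^{d-1}u'| \leq r^{d-1}G.
\end{equation}
Let $(a,b)$ be a component of $D(f)$ and take $c$ from Lemma \ref{Lem_shape} (ii). In $(a,c)$ we have $|u'| = -u'$, so \eqref{product} gives $r^{d-1}(|u'|-G) \leq -w'$. Hence, for $a<\alpha<\beta<c$,
\[
\int_{(\alpha,\beta)\cap\{w<\delta\}} \big(|u'|-G\big)\,\d\mu \leq -\int_\alpha^\beta w_\delta'\,\d r = w_\delta(\alpha) - w_\delta(\beta) \leq w(\alpha),
\]
and $w(\alpha) \to 0$ as $\alpha \to a$. In $(c,b)$ we have instead $r^{d-1}(|u'|-G) \leq w'$. So for $c<\alpha<\beta<b$ the integral on the left is at most $w(\beta)$, which tends to $0$ as $\beta \to b$. Exhausting $(a,c)$ and $(c,b)$, and adding over the components, we obtain
\begin{equation}\label{key_D}
\int_{\{0<w<\delta\}} |u'|\,\d\mu \leq \int_{\{0<w<\delta\}} G\,\d\mu.
\end{equation}

By \eqref{product} and the case $\delta = \infty$ of \eqref{key_D}, $w'$ is Lebesgue integrable on $D(f)$. Since $w$ vanishes on $C(f)$ and at the ends of each component of $D(f)$, it follows that
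\[
w(r) = \int_{(0,r)\cap D(f)} w'(t)\,\d t \qquad \text{for all } r>0.
\]
Thus $w$ is absolutely continuous, with $w' = 0$ a.e. in $C(f)$. Then $u = f + r^{1-d}w$ is locally absolutely continuous, with $u' = f'$ a.e. in $C(f) = \{w=0\}$. So $|u'| = G$ a.e. in this set, and \eqref{key} follows from \eqref{key_D}.
\end{proof}

\noindent{\sc Remark:} This also proves Luiro's theorem. Integrate by parts against a test function in $\R^d\setminus B_\rho$. The boundary term is $O(\rho^{d-1}u(\rho))$, which tends to $0$ with $\rho$ by Lemma \ref{Lem_size}. Hence $u$ is weakly differentiable in all of $\R^d$, with
\begin{equation}\label{gradient}
\nabla u(x) = u'(|x|)\,x/|x|.
\end{equation}
Inequality \eqref{key} with $\delta = \infty$ and Lemma \ref{Lem_size} now give \eqref{Luiro} with $C_d = 1+2(d-1)4^d$. For signed $f$, apply this to $|f|$.

\section{The proof}\label{Sec_proof}

\subsection{Setup}
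Let $f_j \to f$ in $\Wr$. We first check that $|f_j| \to |f|$ in $\Wr$. Convergence in $L^1$ is clear, and
\[
\big||f_j|' - |f|'\big| \leq |f_j'-f'| + |\sgn f_j - \sgn f|\,|f'| \qquad \text{a.e.}
\]
The last term tends to $0$ in $L^1(\mu)$ by dominated convergence, because $f_j \to f$ pointwise by Lemma \ref{Lem_size} and $f' = 0$ a.e. in $\{f=0\}$. We may therefore assume that $f_j, f \geq 0$.

Let $u = \wM f$ and $u_j = \wM f_j$. By \eqref{gradient}, we must show that $u_j' \to u'$ in $L^1(\mu)$. Let $w,G$ and $w_j,G_j$ be the functions \eqref{wG} attached to $f$ and $f_j$. From \eqref{sublinear} and Lemma \ref{Lem_size}, applied to $f_j-f$, we get
\begin{equation}\label{stability}
w_j \to w \ \text{ uniformly in } (0,\infty) \qquad \text{and} \qquad G_j \to G \ \text{ in } L^1(\mu).
\end{equation}

\subsection{Splitting according to the gap}
Fix $0<\delta<\infty$. Since $w$ is continuous and tends to $0$ at $0$ and at $\infty$, the set $\{w \geq \delta\}$ is a compact subset of $D(f)$. By Lemma \ref{Lem_compact} (ii),
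\[
\int_{\{w\geq\delta\}} |u_j'-u'|\,\d\mu \to 0.
\]
For large $j$ we have $\{w<\delta\} \subset \{w_j<2\delta\} \subset \{w<3\delta\}$ by \eqref{stability}. Proposition \ref{Prop_key}, applied to $f_j$ and to $f$, then yields
\[
\int_{\{w<\delta\}} |u_j'-u'|\,\d\mu \leq \int_{\{w_j<2\delta\}} |u_j'|\,\d\mu + \int_{\{w<\delta\}} |u'|\,\d\mu \leq \int_{\{w<3\delta\}} (G_j+G)\,\d\mu.
\]
Adding the two pieces and using \eqref{stability} once more, we find that
\[
\limsup_{j\to\infty}\int_0^\infty |u_j'-u'|\,\d\mu \leq 2\int_{\{w<3\delta\}} G\,\d\mu.
\]
As $\delta \to 0^+$, the right-hand side tends to $2\int_{C(f)} G\,\d\mu = 2\int_{C(f)} |f'|\,\d\mu$, which is zero by Lemma \ref{Lem_shape} (i). Theorem \ref{Thm1} is proved. \qed

\subsection{Concluding remarks}
The same argument proves the one-dimensional result \cite[Theorem 1]{CMP}, for arbitrary $f \in W^{1,1}(\R)$. One works on $\R$ with Lebesgue measure and, for $f \geq 0$, takes $w = \wM f - f$ and $G = |f'|$. Lemma \ref{Lem_size} is replaced by the facts that $\wM g \leq \|g'\|_{L^1(\R)}$ and that $\wM g$ vanishes at $\pm\infty$. The paper \cite{CGM} also applies the sunrise strategy to operators on the sphere and to non-tangential operators, which we have not considered here.

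\end{document}
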